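\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Span}{Span}

\title{Sets with large additive energy:\\ the optimal bound for the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov and Yekhanin proved that if sets $A,B$ in an Abelian group have additive energy at least $c|A||B|^2$, then a constant proportion of this energy is carried by a subset of $B$ of dimension $O(c^{-1}\log|A|)$. We find the best possible bound for this dimension, up to an absolute constant, in the whole range of $|A|$, $|B|$ and $c$. For $A=B$ it is $c^{-1/2}\log|A|+c^{-1}$. We also improve their estimate for the dimension of the set of large values of a convolution.
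}

\section{Introduction}

Throughout, $\Gr$ is an Abelian group and $A,B\subseteq\Gr$ are finite nonempty sets. Their {\it additive energy} $E(A,B)$ is the number of solutions of
$$
a+b=a'+b',\qquad a,a'\in A,\quad b,b'\in B,
$$
and $E(A):=E(A,A)$. Given $\Lambda\subseteq\Gr$, the sums $\sum_{\la\in\Lambda}\eps_\la\la$ with $\eps_\la\in\{0,\pm1\}$ form the set $\Span(\Lambda)$. If only the trivial one of these sums vanishes, then $\Lambda$ is {\it dissociated}. The {\it dimension} $\dim(Q)$ is the maximal size of a dissociated set $\Lambda\subseteq Q$. Such a maximal set satisfies $Q\subseteq\Span(\Lambda)$, so an upper bound for the dimension always provides a small spanning set.

Building on work of Shkredov \cite{Sh} and Sanders \cite{Sa}, Shkredov and Yekhanin \cite{SY} proved the following.

\begin{theorem}\label{t:SY}
Let $c\in(0,1]$, $|A|\ge2$ and $E(A,B)\ge c|A||B|^2$. Then some $B_1\subseteq B$ satisfies $E(A,B_1)\ge2^{-5}E(A,B)$ and $\dim(B_1)\ll c^{-1}\log|A|$.
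\end{theorem}

The closest later work is that of Schoen and Shkredov \cite{SS}. They showed that the bound for the dimension can be multiplied by $(\log c^{-1})^{2+\eps}(|B_1|/|B|)^2$, which is a gain when $B_1$ happens to be small. Other estimates are available if one is ready to lose almost all of the energy. For $A=B$ there is a subset of size $\gg c^{25/8}|A|$ and dimension $\ll c^{-7/8}\log|A|$, see \cite{SS}. In groups of bounded exponent, the theorem of Gowers, Green, Manners and Tao \cite{GGMT} and the Balog--Szemer\'edi--Gowers theorem give a subset of size $(c/2)^{O(1)}|A|$ and dimension $O(\log|A|)$. Leng and Mili\'cevi\'c \cite{LM} recently obtained a result of this kind for two subsets of $\mathbb{F}_p^n$ of very different sizes. These estimates do not keep a constant proportion of the energy.

Here we determine the correct order of the dimension in Theorem \ref{t:SY}. For positive integers $m,n$ and $c\in(0,1]$ put
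$$
D(m,n,c)=
\begin{cases}
\displaystyle c^{-1/2}\log n+c^{-1}+c^{-1}\,\frac{\log(m/n)}{\log(2/c)}\,, & m\ge n,\\[3mm]
\displaystyle c^{-1/2}\Big(\frac mn\Big)^{1/2}\log m+c^{-1}, & m\le n.
\end{cases}
$$

\begin{theorem}\label{t:main}
Let $c,\eta\in(0,1]$ and $E(A,B)\ge c|A||B|^2$. Then there is a set $B_1\subseteq B$ such that
$$
E(A,B_1)\ge(1-\eta)E(A,B)\qquad\text{and}\qquad \dim(B_1)\ll\eta^{-2}D(|A|,|B|,c).
$$
\end{theorem}

For fixed $\eta$ this improves Theorem \ref{t:SY} by an unbounded factor whenever both $|A|$ and $c^{-1}$ tend to infinity. The next theorem shows that, apart from the trivial estimate $\dim(B_1)\le|B|$, nothing better is true. The condition $c\le m/n$ in it is necessary, since always $E(A,B)\le|A|^2|B|$.

\begin{theorem}\label{t:sharp}
Let $m,n,c^{-1}\in\{2,4,8,\dots\}$ and $c\le m/n$. Then for some $N$ there are sets $A,B\subseteq(\Z/2\Z)^N$ with
$$
m/2<|A|\le m,\qquad |B|=n,\qquad E(A,B)\ge c|A||B|^2
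$$
and the following property. If $\theta\in(0,1]$, $B_1\subseteq B$ and $E(A,B_1)\ge\theta E(A,B)$, then
$$
\dim(B_1)\gg_\theta\min\{n,\,D(m,n,c)\}.
$$
For $m=n$ one can take $A=B$.
\end{theorem}

In $(\Z/2\Z)^N$ the dimension is the linear rank. Hence the same lower bound holds for the size of any $\Lambda$ with $B_1\subseteq\Span(\Lambda)$.

\begin{note}
Let $E(A)\ge c|A|^3$. By the Cauchy--Schwarz inequality $E(A,A_1)^2\le E(A)E(A_1)$. Thus Theorem \ref{t:main} gives a set $A_1\subseteq A$ with
$$
E(A_1)\ge0.99\,E(A),\qquad |A_1|\gg c^{1/3}|A|,\qquad \dim(A_1)\ll c^{-1/2}\log|A|+c^{-1}.
$$
For $c^{-1}\le\log^2|A|$ the exponent of $c$ in Theorem \ref{t:SY} is halved, and for $c^{-1}\ge\log^2|A|$ the logarithm disappears.
\end{note}

We derive Theorem \ref{t:main} from a decomposition that needs no assumption on the energy.

\begin{theorem}\label{t:dec}
For any $A,B$ and any $c\in(0,1]$ there is a set $B_1\subseteq B$ such that
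$$
E(A,B\setminus B_1)\le c|A||B|^2\qquad\text{and}\qquad\dim(B_1)\ll D(|A|,|B|,c).
$$
\end{theorem}

Theorems \ref{t:main}, \ref{t:sharp} and \ref{t:dec} are proved in Section \ref{sec:proof}. Following Bourgain \cite{Bo}, Sanders \cite{Sa} and \cite{SY}, we remove large dissociated sets from $B$ for as long as possible. In those papers the removed part is estimated by Rudin's inequality, one dissociated set at a time. We count its additive quadruples directly, using a system of weights that is almost invariant under translations. In Section \ref{sec:conv} the same weights are applied to symmetric sets.

A word on notation. All subsets of $\Gr$ are finite, and a set is identified with its indicator function. So $(A*B)(x)$ is the number of representations $x=a+b$, and $E(A,B)=\|A*B\|_2^2$. We write $[n]=\{1,\dots,n\}$, and use $\log$ for the binary and $\ln$ for the natural logarithm. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ in our results and proofs are absolute unless a subscript indicates otherwise.

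\section{Proof of the main result}\label{sec:proof}

Put $\psi(y)=\ln\cosh(y/2)$. This function is even and convex, and it is positive except at $\psi(0)=0$. In particular,
\begin{equation}\label{f:psi}
\psi(y)\gg y\qquad\text{for } y\ge1/8.
\end{equation}

Our main tool is the next lemma. Think of a pair $\{u,u+b\}$ as an edge of color $b$. Property (i) says that a vertex gives a large weight to few colors, and (ii) says that the color of an edge has a large weight at one of its ends. These two properties are a pointwise form of the entropy approach to the edge--isoperimetric inequality in the cube (for that approach see, e.g., \cite{Sam}). The gain comes from (iii), which says that $u$ and $u+x$ usually give large weights to nearly the same colors, whatever $x$ is. Its proof adapts the standard computation with the Hellinger affinity of two measures.

\begin{lemma}\label{l:weights}
Let $U,Q\subseteq\Gr$ be nonempty, and let $Q$ be a disjoint union of at most $q$ dissociated sets, where $q\ge1$ is real. Then there is a function $w:U\times Q\to[0,\infty)$ with the following properties.
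\begin{enumerate}
\item[\rm(i)] For every $u\in U$ one has $\sum_{b\in Q}w(u,b)\le q\ln|U|$.
\item[\rm(ii)] If $b\in Q$ and $u,u+b\in U$, then $e^{-2w(u,b)}+e^{-2w(u+b,b)}\le1$.
\item[\rm(iii)] Put $\rho(u,v)=\sum_{b\in Q}\psi\big(w(u,b)-w(v,b)\big)$. Then for every $x\in\Gr$
$$
\sum_{u\in U\cap(U-x)}e^{\rho(u,u+x)/q}\le|U|.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
First let $Q=\{\la_1,\dots,\la_l\}$ be dissociated and $q=1$. For $0\le j\le l$ the set $\Sigma_j$ of subset sums of $\la_1,\dots,\la_j$ has exactly $2^j$ elements. Put $N_j=U*\Sigma_j$. Then
$$
N_0=U,\qquad N_j(y)=N_{j-1}(y)+N_{j-1}(y-\la_j),\qquad N_l(y)\le|U|,\qquad\sum_yN_l(y)=2^l|U|.
$$
For $j\in[l]$, $y\in\Gr$ and $\xi\in\{0,1\}$ define
$$
p_j(y,\xi)=\frac{N_{j-1}(y-\xi\la_j)}{N_j(y)}
$$
if $N_j(y)>0$, and $p_j(y,\xi)=1/2$ otherwise. In both cases $p_j(y,0)+p_j(y,1)=1$.

Given $u\in U$ and $\eps\in\{0,1\}^l$, write $u_j=u+\sum_{i\le j}\eps_i\la_i$. We have $1=N_0(u_0)\le N_1(u_1)\le\dots\le N_l(u_l)$. Hence the numbers
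$$
\pi_j(u,\eps):=p_j(u_j,\eps_j)=\frac{N_{j-1}(u_{j-1})}{N_j(u_j)}
$$
lie in $(0,1]$, and
\begin{equation}\label{f:tel}
\prod_{j=1}^l\pi_j(u,\eps)=\frac1{N_l(u_l)}\ge\frac1{|U|}\,.
\end{equation}
Choose $\eps$ uniformly at random and set
$$
w(u,\la_j)=\Ex\,\ln\frac1{\pi_j(u,\eps)}\,.
$$
Property (i) follows from (\ref{f:tel}).

To prove (ii), let $u$ and $v=u+\la_j$ belong to $U$, and put $y=v+\sum_{i<j}\eps_i\la_i$. This point is independent of $\eps_j$. If $\eps_j=1$, then $\pi_j(u,\eps)=p_j(y,1)$, and if $\eps_j=0$, then $\pi_j(v,\eps)=p_j(y,0)$. In each case we discard the nonnegative contribution of the other value of $\eps_j$ and apply Jensen's inequality. This gives
$$
2w(u,\la_j)\ge-\ln\Ex\,p_j(y,1),\qquad 2w(v,\la_j)\ge-\ln\Ex\,p_j(y,0).
$$
The two expectations add up to $1$, and (ii) follows.

For (iii), fix $x$ and put $\bar p_j(y,\xi)=\frac12\big(p_j(y,\xi)+p_j(y+x,\xi)\big)$. For $z\in\Gr$ let
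$$
\Pi(z,\eps)=\prod_{j=1}^l\bar p_j\Big(z-\sum_{i>j}\eps_i\la_i,\ \eps_j\Big).
$$
Summing over $\eps_1$, then over $\eps_2$, and so on, we get $\sum_\eps\Pi(z,\eps)=1$ for every $z$. Let $u,u+x\in U$, and abbreviate $\pi_j=\pi_j(u,\eps)$, $\pi_j'=\pi_j(u+x,\eps)$. By (\ref{f:tel}),
$$
\exp\sum_{j=1}^l\psi\Big(\ln\frac1{\pi_j}-\ln\frac1{\pi'_j}\Big)
=\prod_{j=1}^l\frac{\pi_j+\pi_j'}{2\sqrt{\pi_j\pi_j'}}
=\sqrt{N_l(u_l)N_l(u_l+x)}\;\Pi(u_l,\eps).
$$
The function $(y_1,\dots,y_l)\mapsto\exp\sum_j\psi(y_j)$ is convex, so the expectation of the left--hand side is at least $e^{\rho(u,u+x)}$. For each $\eps$ the map $u\mapsto u_l$ is injective. Therefore
\begin{align*}
\sum_{u\in U\cap(U-x)}e^{\rho(u,u+x)}
&\le2^{-l}\sum_z\sqrt{N_l(z)N_l(z+x)}\,\sum_\eps\Pi(z,\eps)\\
&\le2^{-l}\sum_zN_l(z)=|U|
\end{align*}
by the Cauchy--Schwarz inequality.

In general, let $Q$ consist of $r\le q$ disjoint dissociated sets, and define $w$ on each of them as above. Properties (i) and (ii) are clear. Further, $\rho=\rho_1+\dots+\rho_r$, where $\rho_i\ge0$ corresponds to the $i$th set. Since $e^{\rho/q}\le e^{\rho/r}\le r^{-1}\sum_ie^{\rho_i}$, we obtain (iii).
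\end{proof}

The following statement replaces the lemma of Bourgain and Sanders used in \cite{SY}.

\begin{proposition}\label{p:energy}
Let $|A|=m$, $|B|=n$, $m\ge n$. Let $l$ be a positive integer and $M\ge2$ a real number. Put
$$
h=\ln(5lm),\qquad t=\ln(5lm/n).
$$
If $Q\subseteq B$ is a disjoint union of dissociated sets of size $l$, then
\begin{equation}\label{f:energy}
E(A,Q)\ll mn^2\Big(\frac{h^2}{l^2}+\frac{Mht}{l^2}+\frac{t}{l\ln M}+\frac1l\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $Q\ne\emptyset$. Then $Q$ consists of at most $q:=n/l\ge1$ dissociated sets, and the right--hand side of (\ref{f:energy}) equals
$$
F:=mq^2h^2+Mmq^2ht+\frac{mnqt}{\ln M}+mnq.
$$
For a sign $\tau=\pm1$ and a set $\Omega\subseteq A\times Q$ let $E_\tau(\Omega)$ be the number of solutions of
\begin{equation}\label{f:eq}
a+\tau b=a'+\tau b',\qquad(a,b),\,(a',b')\in\Omega.
\end{equation}
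By the triangle inequality in $\ell^2$, the quantity $E_\tau(\Omega)^{1/2}$ is subadditive in $\Omega$.

Let $S_\tau$ be the set of elements having at least $q$ representations $a+\tau b$ with $a\in A$, $b\in Q$. Then $|S_\tau|\le mn/q=lm$. Hence the set
$$
U=A\cup Q\cup(-Q)\cup S_1\cup S_{-1}
$$
satisfies $|U|\le5lm=e^h=e^tn$. Take $w$ and $\rho$ from Lemma \ref{l:weights}, and for $u\in U$, $\delta>0$ put $P_\delta(u)=\{b\in Q: w(u,b)\ge\delta\}$. By (i),
\begin{equation}\label{f:P}
|P_\delta(u)|\le qh/\delta.
\end{equation}
We begin with the pairs $(a,b)$ for which the color $b$ has a large weight at $a+\tau b$.

\begin{lemma}\label{l:count}
Let $\tau=\pm1$, $\delta\ge1/8$ and $\Omega\subseteq A\times Q$. Suppose that $a+\tau b\in S_\tau$ and $w(a+\tau b,b)\ge2\delta$ for all $(a,b)\in\Omega$. Then
$$
E_\tau(\Omega)\ll mq^2h^2+\delta^{-1}qt\,|\Omega|+mnq.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:count}]
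Any three of the variables in (\ref{f:eq}) determine the fourth. So, by (\ref{f:P}), there are at most $m(qh/\delta)^2\ll mq^2h^2$ solutions with
$$
b'\in P_\delta(a)\qquad\text{and}\qquad b\in P_\delta(\tau b').
$$
Consider the other solutions, and write $s$ for the common value of the two sides of (\ref{f:eq}). By assumption, $w(s,b)\ge2\delta$ and $w(s,b')\ge2\delta$.

If $b'\notin P_\delta(a)$, then $w(s,b')-w(a,b')\ge\delta$. For a given $(a,b)\in\Omega$ this leaves at most $\rho(a,s)/\psi(\delta)$ choices of $b'$. If $b\notin P_\delta(\tau b')$, then $w(s,b)-w(\tau b',b)\ge\delta$. For a given $(a',b')\in\Omega$ this leaves at most $\rho(\tau b',s)/\psi(\delta)$ choices of $b$. Thus the number of the other solutions does not exceed
\begin{equation}\label{f:rest}
\frac1{\psi(\delta)}\sum_{(a,b)\in\Omega}\big(\rho(a,a+\tau b)+\rho(\tau b,a+\tau b)\big).
\end{equation}
Apply (iii) with $x=\tau b$ for each $b\in Q$, and with $x=a$ for each $a\in A$. We get
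$$
\sum_{(a,b)\in\Omega}e^{\rho(a,a+\tau b)/q}\le n|U|,\qquad
\sum_{(a,b)\in\Omega}e^{\rho(\tau b,a+\tau b)/q}\le m|U|.
$$
Both bounds are at most $e^tmn$. Since $y\le t+e^{y-t}$ for all real $y$, the sum in (\ref{f:rest}) is at most $2q(t|\Omega|+mn)$. It remains to use (\ref{f:psi}).
\end{proof}

We return to the proposition. Split $A\times Q$ into the sets
$$
\Omega_0=\{(a,b): w(a,b)\ge1/4\},\qquad\Omega_1=\{(a,b): w(a,b)<1/4\}.
$$
We claim that
\begin{equation}\label{f:Omega1}
E_\tau(\Omega_1)\ll F\qquad\text{for both signs }\tau.
\end{equation}
Fix $\tau$ and divide $\Omega_1$ into three parts. The first consists of the pairs with $a+\tau b\notin S_\tau$, and its energy $E_\tau$ is at most $mnq$. For all other pairs (ii) gives
\begin{equation}\label{f:edge}
e^{-2w(a+\tau b,b)}\le1-e^{-2w(a,b)}\le2w(a,b).
\end{equation}
Let $\Omega'$ consist of those among them with $w(a,b)\ge1/(2M)$, and let $\Omega''$ be the rest.

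By (\ref{f:P}) we have $|\Omega'|\le2Mmqh$, and by (\ref{f:edge}) we have $w(a+\tau b,b)\ge\frac12\ln2>\frac14$ on $\Omega'$. Lemma \ref{l:count} with $\delta=1/8$ yields
$$
E_\tau(\Omega')\ll mq^2h^2+Mmq^2ht+mnq.
$$
Next, $|\Omega''|\le mn$, and by (\ref{f:edge}) we have $w(a+\tau b,b)\ge\frac12\ln M$ on $\Omega''$. Lemma \ref{l:count} with $\delta=\frac14\ln M>\frac18$ yields
$$
E_\tau(\Omega'')\ll mq^2h^2+\frac{mnqt}{\ln M}+mnq.
$$
This proves (\ref{f:Omega1}).

Finally, take a solution of $a+b=a'+b'$ with $(a,b),(a',b')\in\Omega_0$. If $(a,b')\in\Omega_0$, then $b,b'\in P_{1/4}(a)$, and there are at most $16mq^2h^2$ such solutions. The same bound holds for the solutions with $(a',b)\in\Omega_0$. In the remaining case $(a,b'),(a',b)\in\Omega_1$ and $a-b'=a'-b$. Hence
$$
E_1(\Omega_0)\le32mq^2h^2+E_{-1}(\Omega_1)\ll F,
$$
and $E(A,Q)\le2E_1(\Omega_0)+2E_1(\Omega_1)\ll F$.
\end{proof}

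For the case $|A|<|B|$ we need one more lemma. Its proof uses the idea of compressing the support of a subset sum, which we take from Bedert \cite{Be}.

\begin{lemma}\label{l:sum}
For any $X,Y\subseteq\Gr$ one has $\dim(X+Y)\le20(\dim(X)+\dim(Y))$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d\in X$, not necessarily distinct, and let $k=\dim(X)$. Order $\Z^d$ by the sum of the coordinates, breaking ties lexicographically. This order is translation invariant. Write each subset sum of $x_1,\dots,x_d$ as $\sum_i\nu_ix_i$ with the least possible $\nu\in\Z_{\ge0}^d$. Then $\sum_i\nu_i\le d$.

Suppose that $\sum_i\eps_ix_i=0$ for a nonzero $\eps\in\{0,\pm1\}^d$ supported inside the support of $\nu$. Then $\nu+\eps$ and $\nu-\eps$ are nonnegative and represent the same element, and one of them precedes $\nu$. This is impossible. So the $x_i$ with $\nu_i>0$ are distinct and form a dissociated set, and there are at most $k$ of them. Exactly $\binom dj$ vectors of $j$ positive integers have sum at most $d$. Hence the number of subset sums is at most
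$$
\sum_{j\le k}\binom dj^2\le\Big(8^k\sum_j\binom dj8^{-j}\Big)^2=2^{6k}(9/8)^{2d}.
$$
Now let $\{x_i+y_i\}_{i\in[d]}$ be a dissociated set of size $d$, where $x_i\in X$, $y_i\in Y$. Each of its $2^d$ subset sums is a subset sum of the $x_i$ plus a subset sum of the $y_i$. Thus
$$
2^d\le2^{6(\dim(X)+\dim(Y))}(9/8)^{4d}.
$$
As $(9/8)^4<2^{0.7}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
Put $m=|A|$, $n=|B|$ and $K=c^{-1}$.

Suppose first that $m\ge n$. Let $l=\lceil\gamma^{-2}D(m,n,c)\rceil$, where $\gamma\in(0,1)$ is a small absolute constant. Remove dissociated subsets of size $l$ from $B$, one after another, until the remaining set $B_1$ has $\dim(B_1)<l$. We apply Proposition \ref{p:energy} to $Q=B\setminus B_1$ with $M=2K^{1/4}$, so that $\ln M\gg\log2K$. We have $l\ge\gamma^{-2}K$, and $\ln(5y)/y$ decreases for $y\ge1$. Hence, with implied constants independent of $\gamma$,
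$$
\frac tl=\frac{\ln(5l)}l+\frac{\ln(m/n)}l\ll\gamma\,\frac{\log2K}K\,,
\qquad
\frac hl=\frac tl+\frac{\ln n}l\ll\frac{\gamma}{K^{1/2}}\,.
$$
It follows that each of the four terms in parentheses in (\ref{f:energy}) is $O(\gamma/K)$. For small enough $\gamma$ we obtain $E(A,B\setminus B_1)\le mn^2/K$.

Now let $m<n$. Put $R=n/m$ and $J=K/R$. If $J\le1$, then $E(A,B)\le m^2n\le mn^2/K$, and we take $B_1=\emptyset$. Otherwise use the case already proved, with $A$ and $B$ interchanged and $4J$ in place of $K$. It gives a set $A_1\subseteq A$ such that
$$
E(A\setminus A_1,B)\le\frac{nm^2}{4J}=\frac{mn^2}{4K}
$$
and
$$
\dim(A_1)\ll J^{1/2}\log m+J(1+\log R)\ll J^{1/2}\log m+K=D(m,n,c).
$$
Start with $Q=B$. While some translate $x-A_1$ contains more than $n/(4K)$ elements of $Q$, delete these elements from $Q$. The process stops after fewer than $4K$ steps. The set $B_1$ of deleted elements then lies in $X-A_1$ with $|X|\le4K$, so $\dim(B_1)\ll D(m,n,c)$ by Lemma \ref{l:sum}. The final set $Q=B\setminus B_1$ satisfies $(A_1*Q)(x)\le n/(4K)$ for all $x$, whence $E(A_1,Q)\le mn^2/(4K)$. Therefore
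\[
E(A,Q)\le2E(A_1,Q)+2E(A\setminus A_1,B)\le mn^2/K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:dec} with $\eta^2c/4$ in place of $c$. This multiplies $D$ by at most $4\eta^{-2}$. By the triangle inequality,
$$
E(A,B_1)^{1/2}\ge E(A,B)^{1/2}-E(A,B\setminus B_1)^{1/2}\ge(1-\eta/2)E(A,B)^{1/2}.
$$
Squaring gives the result.
\end{proof}

We turn to the lower bound. Each term of $D$ has its own example, and all three constructions are familiar. A subspace plus a dissociated set appears in \cite{SY}, and so does a union of independent subspaces, which is attributed there to Sanders. Layers of the cube play a similar role in the eigenvalue problem studied in \cite{BLL}.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Put $K=c^{-1}$, $\mu=\min\{m,n\}$ and $L=\log(m/\mu)$, so that
$$
D(m,n,c)=K+(K\mu/n)^{1/2}\log\mu+\frac{KL}{\log2K}\,.
$$
If $K>n$, an example for $K=n$ serves for $K$ as well. So assume $K\le n$. It suffices to construct, for each of the three terms $T$, an example in which $\dim(B_1)\gg_\theta\min\{n,T\}$. Below $B_1\subseteq B$ is any set with $E(A,B_1)\ge\theta E(A,B)$.

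\smallskip
{\it The first term.} Let $H$ be a subspace of size $n/K$, and let $e_1,e_2,\dots$ be linearly independent modulo $H$. Put $k=Km/n$, a positive integer, and
$$
A=H+\{e_1,\dots,e_k\},\qquad B=H+\{e_1,\dots,e_K\}.
$$
The solutions with $b-b'\in H$ show that $E(A,B)\ge Km|H|^2=mn^2/K$. In any relation among four of the vectors $e_i$ the indices coincide in pairs. So if $B_1$ meets $j$ cosets of $H$, then $E(A,B_1)\le3jk|H|^3=3jm|H|^2$. Thus $\dim(B_1)\ge j\ge\theta K/3$.

\smallskip
{\it The second term.} Let $r$ be the power of two with $r^2\le K\mu/n<4r^2$. Note that $1\le r^2\le\mu$. We work in a direct sum $V_1\oplus\dots\oplus V_r$. In each $V_i$ take subspaces $H_i$ and $H_i'$ of sizes $m/r$ and $n/r$, one containing the other, and a vector $e_i$ outside both. Put
$$
A=\bigcup_{i=1}^r(e_i+H_i),\qquad B=\bigcup_{i=1}^r(e_i+H_i').
$$
The solutions lying inside a single $V_i$ give $E(A,B)\ge mn\mu/r^2\ge mn^2/K$. The function $A*B$ equals $\mu$ at zero, is at most $\mu/r$ at the other points of $\bigcup_iV_i$, and is at most $2$ elsewhere. Hence for every $b\in B$
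$$
\sum_{a\in A}(A*B)(a+b)\le\mu+\frac mr\cdot\frac\mu r+2m\le\frac{4m\mu}{r^2}\,.
$$
Summing over $b\in B_1$, we get $E(A,B_1)\le4|B_1|m\mu/r^2$, and so $|B_1|\ge\theta n/4$. Consequently, at least $\theta r/8$ of the spaces $V_i$ contain at least $\theta n/(8r)\ge\theta\sqrt n/8$ elements of $B_1$ each. As $0\notin B$, we obtain
$$
\dim(B_1)\ge\frac{\theta r}8\max\{1,\log(\theta\sqrt n/8)\}\gg_\theta(K\mu/n)^{1/2}\log\mu.
$$

\smallskip
{\it The third term.} If $L<\log4K$, this term is at most $2K$ and the first example applies. Otherwise $m=2^Ln$. Let $k\ge1$ be the largest power of two not exceeding $\min\{n/K,\,L/\log4K\}$, and let $d=kK\le n$. Take linearly independent vectors $e_1,\dots,e_d$, and let $\Sigma$ be the set of sums of exactly $k$ distinct $e_i$. Then
$$
|\Sigma|=\binom dk\le(4K)^k\le m/n.
$$
So in a large enough complement to the span of the $e_i$ there are subspaces $H\subseteq H'$ with $|H|=n/d$ and $m/2<|H'||\Sigma|\le m$. Put
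$$
A=H'+\Sigma,\qquad B=H+\{e_1,\dots,e_d\}.
$$
For $b,b'\in B$ the size of $(A+b)\cap(A+b')$ is $|A|$ if $b-b'\in H$, and $p|A|$ otherwise. Here
$$
p=\frac{2k(d-k)}{d(d-1)}\ge\frac1K\,,
$$
because $K\ge2$. Hence $E(A,B)\ge|A||B|^2/K$. If $B_1$ meets $j$ cosets of $H$, then
$$
E(A,B_1)\le|A||H|^2\,j\,(1+(j-1)p)\le\frac jd\,E(A,B).
$$
Thus $\dim(B_1)\ge j\ge\theta d\gg\theta\min\{n,\,KL/\log2K\}$.

\smallskip
For $m=n$ the third term vanishes, and $A=B$ in the first two examples.
\end{proof}

\section{Large values of convolution}\label{sec:conv}

Let $|A|\ge|B|$ and $\sigma\ge1$, and consider the symmetric set
$$
S=\{x\in\Gr:(A*(-B))(x)\ge\sigma\}.
$$
Theorem 3.1 of \cite{SY} states that $\dim(S)\ll\sigma^{-1}|A|\log|B|$ for $|B|\ge2$. The first two parts of Lemma \ref{l:weights} give a better bound when the sets have different sizes.

\begin{theorem}\label{t:sym}
With $R=|A|/|B|$ one has
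$$
\dim(S)\le\frac{4|A|}\sigma\cdot\frac{\ln(2|A|)}{1+\ln R}\ll\frac{|A|}\sigma\Big(1+\frac{\log|B|}{\log2R}\Big).
$$
In particular, $\dim(S)\ll_\eps\sigma^{-1}|A|$ if $|A|\ge|B|^{1+\eps}$ for some $\eps>0$.
\end{theorem}

\begin{proof}
Let $\Lambda\subseteq S$ be a nonempty dissociated set. Apply Lemma \ref{l:weights} with $U=A\cup B$, $Q=\Lambda$ and $q=1$. There are at least $\sigma|\Lambda|$ triples $(a,b,\la)\in A\times B\times\Lambda$ with $a=b+\la$. For such a triple put $y=2w(a,\la)$ and $z=2w(b,\la)$. By (ii) we have $e^{-y}\le1-e^{-z}\le z$, and hence
$$
y+Rz\ge y+Re^{-y}\ge1+\ln R.
$$
A triple is determined by $(a,\la)$, and also by $(b,\la)$. Summing over all triples and using (i), we obtain
\[
\sigma|\Lambda|(1+\ln R)\le2(|A|+R|B|)\ln|U|\le4|A|\ln(2|A|).\qedhere
\]
\end{proof}

\begin{note}
The order of this bound is attained. Let $1\le k\le d/2$, and let $A$ and $B$ consist of the vectors in $(\Z/2\Z)^d$ with exactly $k$ and exactly $k-1$ nonzero coordinates, respectively. Take $\sigma=\binom{d-1}{k-1}=k|A|/d$. Then $S$ contains the standard basis, so $\dim(S)=d$. On the other hand, $R\ge d/(2k)$ and $\ln|A|\le k\ln(ed/k)$, so the bound of Theorem \ref{t:sym} is $O(d)$.
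\end{note}

\end{document}
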